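\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\MaxR}{MaxR}

\title[Maximal tensor rank up to a linear error]{A short proof of the
asymptotics of maximal tensor rank, with a linear error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A69; Secondary 14N07}
\keywords{Tensor rank, maximal rank, generic rank, regular zeros}

\begin{document}
\begin{abstract}
Buczy\'nski and Micha{\l}ek showed that the maximal rank in format
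$\lfloor an\rfloor\times\lfloor bn\rfloor\times\lfloor cn\rfloor$ is
$\frac{abc}{a+b+c}n^2+O(n^{3/2})$ when the ground field is $\R$ or is
algebraically closed. Their proof amplifies Lickteig's construction for
the generic rank. We give a short, self-contained proof that needs neither
the amplification nor any result on generic rank, and that lowers the
error term to $O(n)$. We work modulo a linear space of tensors whose slices
have bounded rank. There the required tangent-space computation can be done
one slice at a time. For $n\ge48$ we find that every $n\times n\times n$
tensor has rank at most $n^2/3+11n$.
\end{abstract}
\maketitle

\section{Introduction}

How many decomposable tensors are needed to write every tensor of a given
three-way format? A count of parameters gives a lower bound. Buczy\'nski
and Micha{\l}ek \cite{BM} recently proved that this bound is
asymptotically correct for formats of fixed shape. We give a simpler proof
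of their theorem, which also shows that the count is off by at most a
linear term.

The rank of a tensor over a field $\F$ is the smallest $r$ for which it is
a sum of $r$ tensors of the form $u\otimes v\otimes w$. As in \cite{BM},
$\MaxR_\F(n_1,n_2,n_3)$ denotes the largest rank occurring in
$\F^{n_1}\otimes\F^{n_2}\otimes\F^{n_3}$.

\begin{theorem}\label{thm:main}
Let $\F$ be $\R$ or an algebraically closed field of any characteristic,
and let $a,b,c$ be positive real numbers. As $n\to\infty$,
\begin{equation}\label{eq:main}
 \MaxR_\F(\lfloor an\rfloor,\lfloor bn\rfloor,\lfloor cn\rfloor)
 =\frac{abc}{a+b+c}\,n^2+O_{a,b,c}(n).
\end{equation}
For equal dimensions this reads $\MaxR_\F(n,n,n)=n^2/3+O(n)$.
\end{theorem}

This contains \cite[Thm~1.1]{BM}, where the error term is
$O_{a,b,c}(n^{3/2})$. Corollary~\ref{cor:explicit} supplies a constant for
equal dimensions. Over an algebraically closed field the parameter count
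also bounds the generic rank from below, so in these formats the maximal
and generic ranks differ by $O_{a,b,c}(n)$.

\subsection*{Earlier bounds}
For generic rank, the asymptotics in \eqref{eq:main} go back to Strassen
\cite{Strassen} and Lickteig \cite{Lickteig}. A general theorem of
Blekherman and Teitler \cite{BT} passes from generic to maximal rank at the
cost of a factor of two. In format $n\times n\times n$ over $\R$ or $\C$,
the work of Atkinson--Stephens, Atkinson--Lloyd and Sumi--Miyazaki--Sakata
\cite{AL,AS,SMS} gives the better bound $n(n+1)/2$.

The coefficient $1/3$ was reached in \cite{BM}, by the only earlier proof
known to us. It starts from the observation that a zero of the $r$-term sum
map at which the differential is surjective bounds every rank by $r$. To
find such a zero, Buczy\'nski and Micha{\l}ek extract a tuple with spanning
tangent spaces from the proof of \cite[Thm~3.3]{Lickteig}, in a format of
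size about $\sqrt n$. They tensor it with a decomposition of zero built
from a split algebra of dimension about $\sqrt n$. Balancing these two
scales produces the error $n^{3/2}$.

\subsection*{The argument}
We keep the initial observation of \cite{BM}, reproved in
Section~\ref{sec:criterion}, and replace the rest by one construction in
the given format.

Consider the format $n\times n\times n$, and ignore rounding. Take $n^2/3$
rank-one matrices $v_\omega\otimes w_\omega$, and partition their index set
in two ways into $n/2$ blocks of size $2n/3$. On each block $I$ of the
first partition, the vectors $w_\omega$ are confined to a space of bounded
dimension. On each block $J$ of the second, the same is required of the
$v_\omega$. Let the $n$ blocks label a basis $e_I,f_J$ of the first factor,
and form the tensors
\[
 (e_I+f_J)\otimes v_\omega\otimes w_\omega,\qquad \omega\in I\cap J.
\]
All of them lie in one linear space $K$ consisting of tensors of rank
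$O(n)$. So their sum vanishes modulo $K$, and no cancellation has to be
arranged. Modulo $K$, a variation of $w_\omega$ affects only the slice
$e_I$, and a variation of $v_\omega$ only the slice $f_J$. These variations
fill two thirds of each slice. Variations of the first factor fill the
remaining third. Section~\ref{sec:construction} makes this precise, and
Sections~\ref{sec:asymptotic} and~\ref{sec:explicit} choose the partitions.

Two further ideas are borrowed. Letting one product serve two purposes,
while the unwanted terms collect into a few products, is the principle of
Pan's trilinear aggregation \cite{Pan}. Checking a spanning condition in
special position is the standard method for generic rank; see
\cite{AOP,Lickteig}. No result of these papers is used.

\section{A regular zero forces surjectivity}\label{sec:criterion}

The following criterion is a form of \cite[Lemma~2.1]{BM}. The scaling step
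appears already in \cite{BT}, and Brosch and Shapiro \cite{BS} apply the
same principle to sums of powers of forms.

\begin{lemma}[Regular zeros]\label{lem:zero}
Let $\F$ be $\R$ or algebraically closed. Let $\Phi:E\to H$ be a polynomial
map of finite-dimensional $\F$-vector spaces whose image is closed under
multiplication by scalars. If $\Phi(y)=0$ and $\mathrm d\Phi_y$ is
surjective for some $y\in E$, then $\Phi$ is surjective.
\end{lemma}
\begin{proof}
Put $N=\dim H$. Let $\Psi$ be the restriction of $\Phi$ to an
$N$-dimensional affine subspace through $y$, chosen so that
$\mathrm d\Psi_y$ is bijective. Given $T\in H\setminus\{0\}$, it is enough
to find a nonzero multiple of $T$ in the image of $\Psi$. Over $\R$, the
inverse function theorem provides one.

Let $\F$ be algebraically closed. The set $\Psi^{-1}(\F T)$ contains $y$
and is defined by $N-1$ equations in $N$ variables. By Krull's height
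theorem, it has an irreducible component $Z$ through $y$ with
$\dim Z\ge1$. Thus the Zariski tangent space $T_yZ$ is nonzero. If $\Psi$
vanished on $Z$, then $T_yZ$ would lie in $\ker\mathrm d\Psi_y=0$. Hence
some point of $Z$ maps to a nonzero multiple of $T$.
\end{proof}

\section{Aggregation and spanning}\label{sec:construction}

Let $B=\F^{n_2}$ and $C=\F^{n_3}$, and let $\cI$ and $\cJ$ be two
partitions of a set $\Omega$ with $r$ elements. For families
$v=(v_\omega)\in B^\Omega$ and $w=(w_\omega)\in C^\Omega$, and for
$S\subseteq\Omega$, define the linear spans
\[
 V_S=\langle v_\omega:\omega\in S\rangle,\qquad
 W_S=\langle w_\omega:\omega\in S\rangle,\qquad
 L=\langle v_\omega\otimes w_\omega:\omega\in\Omega\rangle.
\]
Given an integer $d$, we ask that for all $I\in\cI$ and $J\in\cJ$,
\begin{align}
 \dim W_I&\le d, & \dim V_J&\le d,\label{eq:small}\\
 L+V_I\otimes C&=B\otimes C, & L+B\otimes W_J&=B\otimes C.\label{eq:span}
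\end{align}
These conditions on matrices suffice to bound the rank of every tensor.

\begin{proposition}[Aggregation]\label{prop:aggregation}
Let $\F$ be $\R$ or algebraically closed, and put $n_1=|\cI|+|\cJ|$. If
some $v,w$ satisfy \eqref{eq:small} and \eqref{eq:span}, then
\[
 \MaxR_\F(n_1,n_2,n_3)\le r+dn_1.
\]
\end{proposition}
\begin{proof}
Let $A$ be the $n_1$-dimensional space with basis $e_I$ ($I\in\cI$),
$f_J$ ($J\in\cJ$). Set
\[
 K=\sum_{I\in\cI}e_I\otimes B\otimes W_I
   +\sum_{J\in\cJ}f_J\otimes V_J\otimes C.
\]
By \eqref{eq:small}, each of the $n_1$ slices of a tensor in $K$ is a
matrix of rank at most $d$. So every tensor in $K$ has rank at most $dn_1$,
and it suffices to prove that the map
\[
 \Phi:(A\times B\times C)^\Omega\longrightarrow(A\otimes B\otimes C)/K,
 \qquad
 (x_\omega,y_\omega,z_\omega)_\omega\longmapsto
 \sum_\omega x_\omega\otimes y_\omega\otimes z_\omega
\]
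is surjective. Its image is closed under multiplication by scalars.

For $\omega\in I\cap J$ put $u_\omega=e_I+f_J$. We apply
Lemma~\ref{lem:zero} at the point $(u_\omega,v_\omega,w_\omega)_\omega$.
By the definition of $K$,
\begin{equation}\label{eq:inK}
 e_I\otimes B\otimes w_\omega\subseteq K,\qquad
 f_J\otimes v_\omega\otimes C\subseteq K
 \qquad(\omega\in I\cap J).
\end{equation}
In particular each $u_\omega\otimes v_\omega\otimes w_\omega$ lies in $K$,
so $\Phi$ vanishes at our point. The image of the differential there is
$D/K$, where
\[
 D=K+\sum_\omega\bigl(A\otimes v_\omega\otimes w_\omega
  +u_\omega\otimes B\otimes w_\omega
  +u_\omega\otimes v_\omega\otimes C\bigr).
\]
Clearly $D$ contains $A\otimes L$. By \eqref{eq:inK} and
$u_\omega=e_I+f_J$, it also contains $e_I\otimes v_\omega\otimes C$ and
$f_J\otimes B\otimes w_\omega$ for $\omega\in I\cap J$. Therefore $D$
contains all the spaces
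\[
 e_I\otimes(L+V_I\otimes C)\qquad\text{and}\qquad
 f_J\otimes(L+B\otimes W_J).
\]
By \eqref{eq:span}, $D=A\otimes B\otimes C$, so the differential is
surjective.
\end{proof}

Next we show that a general pair $v,w$ subject to \eqref{eq:small}
satisfies \eqref{eq:span}, provided the blocks have suitable sizes and
small intersections.

\begin{lemma}[Spanning]\label{lem:span}
Let $\F$ be infinite, and let $\mu,\rho$ be positive integers. Assume that,
as $I$ ranges over $\cI$ and $J$ over $\cJ$,
\begin{enumerate}
\item[(i)] $|I\cap J|\le\mu$;
\item[(ii)] the numbers $|I|$, $n_2-|I|$, $|J|$, $n_3-|J|$ are all
positive, and the largest of them is at most $\rho$ times the smallest;
\item[(iii)] $r-|I|\ge n_3(n_2-|I|)$ and $r-|J|\ge n_2(n_3-|J|)$.
\end{enumerate}
Then some $v,w$ satisfy \eqref{eq:small} and \eqref{eq:span} with
$d=\mu(\rho+2)$.
\end{lemma}
\begin{proof}
Call $v$, or $w$, \emph{admissible} if it satisfies its half of
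\eqref{eq:small}. The admissible $v$ are parametrized polynomially by an
affine space: write $v_\omega=\sum_{h=1}^d\lambda_{\omega,h}\,y_{J,h}$ for
$\omega\in J$, with arbitrary $\lambda_{\omega,h}\in\F$ and $y_{J,h}\in B$.
The same is true of the admissible $w$. If vectors depending polynomially
on parameters span a given space for one choice of the parameters, then
they do so wherever a certain nonzero polynomial, a maximal minor, does not
vanish. As $\F$ is infinite, finitely many such spanning conditions can be
met together as soon as each can be met separately. By this remark and the
symmetry of the hypotheses, it suffices to fix one $I\in\cI$ and to find
admissible $v,w$ with $L+V_I\otimes C=B\otimes C$.

List the elements of $\Omega\setminus I$, one block of $\cI$ after another.
By (iii), we can cut from this list $n_3$ consecutive disjoint segments
$S_1,\dots,S_{n_3}$, each of length $n_2-|I|$. By (ii), a block of $\cI$
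meets at most $\rho+1$ segments, and a segment meets at most $\rho+1$
blocks of $\cI$.

Let $z_1,\dots,z_{n_3}$ be a basis of $C$. Put $w_\omega=z_k$ for
$\omega\in S_k$, and $w_\omega=0$ outside the segments. This $w$ is
admissible because $\rho+1\le d$.

For fixed $k$, the set $I\cup S_k$ has $n_2$ elements and meets at most
$\rho+2$ blocks of $\cI$. By (i), it has at most $d$ elements in each
$J\in\cJ$. Placing a basis of $B$ on $I\cup S_k$, and zero elsewhere,
therefore gives an admissible $v$ with $V_{S_k}+V_I=B$. By the first
paragraph, a single admissible $v$ has this property for all $k$. For this
$v$ and every $k$,
\[
 L+V_I\otimes C\supseteq(V_{S_k}+V_I)\otimes z_k=B\otimes z_k.
\]
Hence $L+V_I\otimes C=B\otimes C$.
\end{proof}

\section{The asymptotic formula}\label{sec:asymptotic}

For positive integers $s,t\le r$ we use the following partitions of
$\Omega=\{1,\dots,r\}$. The blocks of $\cI$ are $s$ intervals whose lengths
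differ by at most one. The blocks of $\cJ$ are the $t$ residue classes
modulo $t$. Thus
\begin{equation}\label{eq:blocks}
 \bigl||I|-r/s\bigr|<1,\qquad
 \bigl||J|-r/t\bigr|<1,\qquad
 |I\cap J|\le\bigl\lceil|I|/t\bigr\rceil.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $(n_1,n_2,n_3)=(\lfloor an\rfloor,\lfloor bn\rfloor,\lfloor
cn\rfloor)$, with $n$ large, and put
\[
 \gamma=\frac{abc}{a+b+c},\qquad \beta=\frac{b+c}{a+b+c}\in(0,1).
\]
All implied constants depend only on $a,b,c$. Take
$s=\lfloor cn_1/(b+c)\rfloor$ and $t=n_1-s$, so that $s=acn/(b+c)+O(1)$ and
$t=abn/(b+c)+O(1)$. Let $r$ be the least integer with
\begin{equation}\label{eq:r}
 r\ge\frac{s}{s+n_3-1}\,n_3(n_2+1)
 \qquad\text{and}\qquad
 r\ge\frac{t}{t+n_2-1}\,n_2(n_3+1).
\end{equation}
Both fractions equal $a/(a+b+c)+O(1/n)$, so $r=\gamma n^2+O(n)$. Now
\eqref{eq:blocks} gives
\[
 |I|=\beta bn+O(1),\qquad |J|=\beta cn+O(1),\qquad |I\cap J|=O(1).
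\]
As $0<\beta<1$, conditions (i) and (ii) of Lemma~\ref{lem:span} hold with
$\mu$ and $\rho$ independent of $n$. From $|I|>r/s-1$ and \eqref{eq:r} we
get
\[
 r+(n_3-1)|I|\ge\frac{s+n_3-1}{s}\,r-n_3\ge n_2n_3.
\]
This is the first inequality in (iii), and the second follows in the same
way. Since $s+t=n_1$, Lemma~\ref{lem:span} and
Proposition~\ref{prop:aggregation} yield
\[
 \MaxR_\F(n_1,n_2,n_3)\le r+\mu(\rho+2)n_1=\gamma n^2+O(n).
\]

The opposite inequality is the usual parameter count. If
$R=\MaxR_\F(n_1,n_2,n_3)$, then summing $R$ decomposable tensors defines a
surjective polynomial map $\F^{R(n_1+n_2+n_3)}\to\F^{n_1n_2n_3}$. As $\F$
is infinite, the coordinates of this map are algebraically independent.
Hence $R\ge n_1n_2n_3/(n_1+n_2+n_3)=\gamma n^2+O(n)$.
\end{proof}

\section{An explicit constant for equal dimensions}\label{sec:explicit}

The same partitions give a numerical bound, which we have not tried to
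optimize. It is smaller than the closed estimate of
\cite[Lemma~5.1]{BM} throughout the range $n\ge64$ of that estimate.

\begin{corollary}\label{cor:explicit}
Let $\F$ be $\R$ or algebraically closed. If $n\ge48$, then
\[
 \MaxR_\F(n,n,n)\le\frac{n^2}{3}+11n.
\]
\end{corollary}
\begin{proof}
Use the partitions of Section~\ref{sec:asymptotic} with
$s=\lfloor n/2\rfloor$, $t=\lceil n/2\rceil$ and
$r=\lfloor n^2/3+n\rfloor$. For $n\ge9$,
\[
 \Bigl(\frac{2n}3+1\Bigr)\frac{n+1}2\le\frac{n^2}3+n-1\le r
 \le\frac{n^2}3+n\le\Bigl(\frac{2n}3+3\Bigr)\frac{n-1}2.
\]
So by \eqref{eq:blocks}, the size $m$ of any block of either partition
satisfies $2n/3\le m\le2n/3+4\le3n/4$, where the last step uses $n\ge48$.
Consequently $m\le2t$ and $n/4\le n-m\le n/3$. Conditions (i) and (ii) of
Lemma~\ref{lem:span} thus hold with $\mu=2$ and $\rho=3$. Condition (iii)
holds because $r-m\ge n^2/3\ge n(n-m)$.
Proposition~\ref{prop:aggregation}, with $d=10$, gives
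$\MaxR_\F(n,n,n)\le r+10n\le n^2/3+11n$.
\end{proof}

\end{document}
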